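\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\operatorname{KL}}
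\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\nn}[1]{\left\lVert #1\right\rVert}
\newcommand{\opnorm}[1]{\left\lVert #1\right\rVert_{\mathrm{op}}}

\title{Chaos for Brenier Maps under Periodic Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For uniformly log-concave measures and their log-Lipschitz perturbations, both the Brenier map and the heat-flow map of Kim and Milman satisfy dimension-free Lipschitz bounds. We prove that no general principle lies behind this agreement. Optimal transport can be chaotic at typical points while the heat-flow map is bi-Lipschitz.

Let $b$ be any smooth nonconstant periodic function, for instance an arbitrarily small multiple of the cosine. In every large dimension $d$ we find a Gaussian measure of bounded condition number whose perturbation $\nu$ by the potential $\sum_i b(y_i)$ has the following properties. The heat-flow map from the standard Gaussian measure to $\nu$ is bi-Lipschitz with constants independent of $d$. The Brenier map to $\nu$ changes by order $\sqrt d$, with high probability, when a Gaussian input is moved in a random direction by a distance of order one. This sensitivity scale is optimal. For every $p>1$, the $W^{1,p}$ norm of the Brenier map is exponentially large in $d$.

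These statements come from an anisotropic theorem that covers all nearly optimal couplings, and also covers transport from a Gaussian measure to a product measure. It follows that every $o(\sqrt d)$-Lipschitz transport map misses the optimal cost by order $d$, that polynomials of degree $o(d)$ cannot approximate the Brenier map, and that the chaos survives a fixed amount of entropic regularisation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $|\cdot|$ is the Euclidean norm on $\R^d$, $\cN(0,K)$ is the centred Gaussian measure with covariance $K$, and $\gamma_d=\cN(0,\Id)$. Symmetric matrices are compared in the Loewner order $\preceq$, and $W_2$ is the quadratic Wasserstein distance. For a centred Gaussian vector $X$ and $t>0$, put
\begin{equation}\label{eq:noise}
X_t:=\e^{-t}X+\sqrt{1-\e^{-2t}}\,\xi,
\end{equation}
where $\xi$ is an independent copy of $X$. If $X\sim\gamma_d$ and $t\le1$, then $|X-X_t|$ is of order $\sqrt{td}$.

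Two canonical maps push $\gamma_d$ forward to a given measure $\nu$. One is the Brenier map, which minimises the quadratic cost. The other is the heat-flow map of Kim and Milman \cite{KM}, which reverses the Ornstein--Uhlenbeck evolution of $\nu$. If $\nu$ is more log-concave than $\gamma_d$, both are contractions \cite{Caf00,KM}. For targets that are not log-concave, most dimension-free estimates were first obtained for the heat flow, and it is a basic question how many of them hold for optimal transport.

\subsection{The Gaussian problem}

Fathi, Mikulincer, and Shenfeld \cite{FMS} proved that the heat-flow map to a log-Lipschitz perturbation of $\gamma_d$ has a dimension-free Lipschitz constant, and conjectured the same for the Brenier map. Gw\'o\'zd\'z \cite{Gw} recently proved this conjecture. Her theorem allows anisotropic reference measures, and for an $L$-Lipschitz perturbation it gives a bound of the form $\exp(O(1+L^2))$.

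The potentials of statistical mechanics are sums over sites, so that $L$ has order $\sqrt d$. The heat-flow map remains Lipschitz, uniformly in the dimension, for many such measures, namely those satisfying the multiscale Bakry--\'Emery criterion \cite{BB,Sh}. This leads to the general form of the problem.
\begin{quote}
\emph{Suppose that the heat-flow map to $\nu$ is bi-Lipschitz with dimension-free constants. Does the Brenier map to $\nu$ have any dimension-free regularity, even on average or on a set of large measure?}
\end{quote}
The answer is negative, already for a Gaussian measure with an arbitrarily weak sine-Gordon potential.

\begin{theorem}[Chaos for a standard Gaussian source]\label{thm:gaussian}
Let $b:\R\to\R$ be smooth, $2\pi$-periodic, and nonconstant. There are constants $c,C>0$, depending only on $b$, and for every $d\ge C$ a matrix $\Id\preceq K\preceq C\,\Id$, such that the probability measure
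\begin{equation}\label{eq:target}
\nu(\mathrm dy)\propto\exp\Bigl(-\frac12\ip{K^{-1}y}{y}-\sum_{i=1}^d b(y_i)\Bigr)\dd y
\end{equation}
has the following properties. Let $T$ be the Brenier map from $\gamma_d$ to $\nu$, and let $X\sim\gamma_d$.
\begin{enumerate}[label=(\roman*)]
\item The heat-flow map from $\gamma_d$ to $\nu$ and its inverse are $C$-Lipschitz.
\item For $0<t\le c$,
\begin{equation}\label{eq:chaos}
\Prob\bigl(|T(X)-T(X_t)|\le c\sqrt d\,\bigr)\le C\e^{-ctd}.
\end{equation}
\item For $1<p\le2$,
\begin{equation}\label{eq:sobolev}
\E\opnorm{DT(X)}^p\ge c\,\e^{c(p-1)d}.
\end{equation}
\end{enumerate}
\end{theorem}

The potential of $\nu$ has a bounded Hessian, and by (i) the measure satisfies dimension-free logarithmic Sobolev and Gaussian isoperimetric inequalities. In each fixed dimension, $T$ is a smooth diffeomorphism. Now take $t$ to be a large multiple of $1/d$ in (ii). The inputs $X$ and $X_t$ are then at bounded distance, while their images are at distance of order $\sqrt d$, the same order as for two independent samples of $\nu$. The noise level $1/d$, the restriction $p>1$, and the exponential order in $d$ are all sharp; see Remark~\ref{rem:sharp}.

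\subsection{Anisotropic theorem and consequences}

The main step is Theorem~\ref{thm:main}, which treats a family of pairs of reference Gaussians and every coupling whose cost is within a small multiple of $d$ of the optimum. At one end of the family the source is $\gamma_d$. At the other end the target has independent coordinates.

\begin{theorem}[Chaos for a product target]\label{thm:product}
For $b$ as above, there are $\sigma,c,C>0$, and for every $d\ge C$ a matrix $c\,\Id\preceq\Sigma\preceq\Id$, such that \eqref{eq:chaos} and \eqref{eq:sobolev} hold for $X\sim\cN(0,\Sigma)$ and the Brenier map from $\cN(0,\Sigma)$ to $\nu_1^{\otimes d}$, where $\nu_1(\mathrm dy)\propto\e^{-y^2/(2\sigma^2)-b(y)}\dd y$.
\end{theorem}

Here $\nu_1$ is a log-Lipschitz perturbation of a one-dimensional Gaussian. Thus the anisotropic estimate of \cite{Gw} does not extend to perturbations that are Lipschitz in each coordinate separately, even if its conclusion is weakened to continuity in probability. The next statement excludes the usual substitutes for regularity.

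\begin{corollary}[Approximation, cost, and stability]\label{cor:consequences}
In the setting of Theorem~\ref{thm:gaussian}, the constants can be chosen so that the following also hold.
\begin{enumerate}[label=(\alph*)]
\item If $L\ge1$ and $T$ is $L$-Lipschitz on a Borel set $A$, then $\gamma_d(A)\le C\e^{-cd/L^2}$.
\item Let $F$ push $\gamma_d$ forward to $\nu$ with $\E|X-F(X)|^2\le W_2^2(\gamma_d,\nu)+cd$, for example $F=T$. Then
\[
\E|F(X)-\widetilde F(X)|^2\ge cd
\]
whenever $\widetilde F$ is $c\sqrt d$-Lipschitz or is a polynomial map of degree at most $cd$. In particular, every $c\sqrt d$-Lipschitz transport map from $\gamma_d$ to $\nu$ has cost greater than $W_2^2(\gamma_d,\nu)+cd$.
\item There is a probability measure $\nu'=\e^{-B}\nu$ with $\Lip(B)\le C$ whose Brenier map $T'$ from $\gamma_d$ satisfies $\E|T(X)-T'(X)|^2\ge cd$.
\item Let $0<\varepsilon\le c$, and let $\Gamma$ minimise $\int|x-y|^2\dd\Gamma+\varepsilon\KL(\Gamma\,|\,\gamma_d\otimes\nu)$ among couplings of $\gamma_d$ and $\nu$. Write $\Gamma_x$ for its conditional law given $x$. Then $\E\,W_2^2(\Gamma_X,\Gamma_{X_t})\ge cd$ for $C/d\le t\le c$.
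\end{enumerate}
\end{corollary}

The mechanism is as follows. Under $\nu$, the residues of the coordinates modulo $2\pi$ have a biased empirical distribution. The heat flow creates this bias by small displacements that are essentially coordinatewise. We choose the covariances so that, for the quadratic cost, displacements along a generic subspace $E$ of dimension $\alpha d$ are much cheaper than the others. A nearly optimal coupling is then forced to create the bias by moving almost entirely along $E$. When $\alpha$ is small, the biased points that it reaches lie on isolated islands in their cosets of $E$, and each island disappears after a short random motion of the coset. The output must therefore jump from island to island.

Section~\ref{sec:main} states the anisotropic theorem, and Section~\ref{sec:proof} proves it. Section~\ref{sec:flow} contains the heat-flow estimate and the proofs of Theorems~\ref{thm:gaussian} and~\ref{thm:product}. Corollary~\ref{cor:consequences} is proved in Section~\ref{sec:cor}, and Appendix~\ref{app:theta} bounds a theta series used to select $E$. The constants are very large, and we make no attempt to optimise them.

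\section{Related works}\label{sec:related}

The closest positive result is that of Gw\'o\'zd\'z \cite{Gw}, which builds on her estimate for compactly supported log-concave targets \cite{GwCompact}. Earlier, Gozlan and Sylvestre \cite{GS} proved a Lipschitz bound with an additive error $O(L)$ for $L$-Lipschitz perturbations. For the measures \eqref{eq:target}, these results give $\Lip(T)\le\e^{Cd}$ and $|T(x)-T(x')|\le C|x-x'|+C\sqrt d$. Theorem~\ref{thm:gaussian} shows that both orders are attained, the second at typical pairs of points, by a target for which the heat flow has no loss in the dimension.

Lipschitz bounds for the heat-flow map are developed in \cite{KM,Ne,MS,FMS}. Shenfeld \cite{Sh} derived them from the multiscale Bakry--\'Emery criterion, which Bauerschmidt and Bodineau \cite{BB} had verified for the sine-Gordon model. Proposition~\ref{prop:flow} below is an elementary high-temperature instance of that method. The heat-flow map is known to differ from the Brenier map \cite{Ta,LS}, and Brenier maps to nonconvex domains can be discontinuous on a null set \cite{Caf92}. We know of no earlier example in which the heat-flow map satisfies a dimension-free bound and the Brenier map fails one. Corollary~\ref{cor:consequences}(c) may be compared with the stability theory of the heat-flow map \cite{CEP}, and with the dimensional lower bound for the stability of Brenier maps obtained in \cite{WW} with atomic targets.

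Several ideas in the proof come from other areas. Noise sensitivity was introduced by Benjamini, Kalai, and Schramm \cite{BKS}. The use of a forbidden range of distances between solutions is the overlap gap method of Gamarnik and Sudan \cite{GaSu}, in the ensemble form of \cite{CGPR}; our constraint resembles the symmetric binary perceptron studied by this method in \cite{GKPX}. From Huang and Sellke \cite{HS} we take two devices: proving the gap conditionally on one solution, and replacing a union bound by a positivity inequality along a reversible Markov chain. The notion of chaos in Corollary~\ref{cor:consequences}(d) is that of El Alaoui, Montanari, and Sellke \cite{AMS}. The Fourier estimate for periodised Gaussians is in the spirit of the smoothing parameter of Micciancio and Regev \cite{MR}. Finally, Carlier, Galichon, and Santambrogio \cite{CGS} showed in fixed dimension that a degenerating quadratic cost forces transport along fibres. We need a quantitative statement of this kind in which the anisotropy stays bounded as $d\to\infty$.

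\section{Main anisotropic theorem}\label{sec:main}

Fix $b$ as in Theorem~\ref{thm:gaussian}, and write $\osc b=\max b-\min b$. Define
\begin{equation}\label{eq:rho}
\rho_1(y):=\frac{\e^{-b(y)}}{\frac1{2\pi}\int_0^{2\pi}\e^{-b}}=\sum_{k\in\Z}r_k\e^{\ii ky},
\qquad
\rho(y):=\prod_{i=1}^d\rho_1(y_i)=\sum_{k\in\Z^d}r(k)\e^{\ii\ip{k}{y}},
\end{equation}
where $r(k)=\prod_i r_{k_i}$. We have $r_0=1$ and $\e^{-\osc b}\le\rho_1\le\e^{\osc b}$. Since $b$ is not constant, there are an integer $j\ge1$, a phase $\varphi$, and $a\in(0,1]$ with
\begin{equation}\label{eq:harmonic}
\frac1{2\pi}\int_0^{2\pi}\e^{\ii(jy-\varphi)}\rho_1(y)\dd y=a.
\end{equation}

Write $|w|_1=\sum_i|w_i|$. We use Dvoretzky's theorem for this norm in the following form \cite{FLM}. There is a universal $\alpha_0\in(0,1/2]$ such that, with probability tending to one as $d\to\infty$, a uniformly random subspace of dimension at most $\alpha_0d$ satisfies $|w|_1\ge\frac12\sqrt d\,|w|$ for all of its elements. Set
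\begin{equation}\label{eq:eta}
\eta:=10^{-6}a,
\qquad\text{and fix }\alpha\in(0,\alpha_0]\text{ such that }\quad
\alpha\log(3/\eta)\le\eta^2/4.
\end{equation}
These quantities depend only on $b$. The remaining parameter is a large number $\sigma$, and we abbreviate $\zeta:=\sigma^{-12}$. We always assume $\sigma\ge\sigma_0(b)$ and $d\ge d_0(b,\sigma)$, and these two thresholds will be increased finitely many times. The letters $c,C$ denote positive constants depending only on $b$ and $\sigma$.

\begin{definition}[Admissible subspace]\label{def:admissible}
A subspace $E\subset\R^d$ of dimension $m=\lfloor\alpha d\rfloor$, with orthogonal projection $\Pi$, is \emph{admissible} if
\begin{align}
|w|_1&\ge\tfrac12\sqrt d\,|w|\qquad(w\in E),\label{eq:spread}\\
\Theta(E):=\sum_{k\in\Z^d}|r(k)|\,\e^{-\sigma^2|\Pi k|^2/4}&\le\e^{\zeta d}.\label{eq:theta}
\end{align}
\end{definition}

By Dvoretzky's theorem and Proposition~\ref{prop:theta}, a uniformly random subspace of dimension $m$ is admissible with probability tending to one. Fix an admissible $E$, write $\Pi^\perp=\Id-\Pi$, and let $\tau\in[\sigma,\sigma^5]$. Put
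\begin{equation}\label{eq:matrices}
\Sigma:=\Pi^\perp+\frac{\tau^2}{\sigma^{10}}\Pi,
\qquad
K:=\sigma^2\Pi^\perp+\tau^2\Pi,
\qquad
G:=\sigma\Pi^\perp+\sigma^5\Pi.
\end{equation}
Since $G\Sigma G=K$, the linear map $G$ is the Brenier map between the two reference Gaussians. The marginals are
\begin{equation}\label{eq:marginals}
\mu:=\cN(0,\Sigma),
\qquad
\nu:=\mathcal Z^{-1}\rho\,\cN(0,K),
\qquad
\mathcal Z:=\int\rho\dd\cN(0,K).
\end{equation}
For $\tau=\sigma^5$ the source is $\gamma_d$, and for $\tau=\sigma$ the target is $\nu_1^{\otimes d}$. A coupling $\Gamma$ of $\mu$ and $\nu$ is called \emph{nearly optimal} if
\[
\int|x-y|^2\dd\Gamma\le W_2^2(\mu,\nu)+\sigma^{-3}d.
\]

\begin{definition}[Noisy pair]\label{def:pair}
Let $\Gamma$ be a coupling of $\mu$ and $\nu$, and let $t>0$. A \emph{$t$-noisy pair for $\Gamma$} is an exchangeable pair $\bigl((X,Y),(X',Y')\bigr)$ such that $(X,Y)\sim\Gamma$ and $X'=\e^{-t}X+\sqrt{1-\e^{-2t}}\,\xi$, where $\xi\sim\mu$ is independent of $(X,Y)$.
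\end{definition}

If $\Gamma$ is induced by a map $F$, then $\bigl((X,F(X)),(X_t,F(X_t))\bigr)$ is such a pair. For a general coupling, the definition allows $Y$ and $Y'$ to be correlated in any symmetric way given $X$ and $X'$. Define $t_0>0$ by
\begin{equation}\label{eq:t0}
j^2\sigma^2(1-\e^{-2t_0})=10^{-3}.
\end{equation}

\begin{theorem}[Chaos for nearly optimal couplings]\label{thm:main}
Let $\sigma\ge\sigma_0(b)$ and $d\ge d_0(b,\sigma)$, let $E$ be admissible, and let $\sigma\le\tau\le\sigma^5$. If $\Gamma$ is a nearly optimal coupling of the measures \eqref{eq:marginals} and $0<t\le t_0/4$, then every $t$-noisy pair for $\Gamma$ satisfies
\begin{equation}\label{eq:main}
\Prob\Bigl(|Y-Y'|\le\frac{\sqrt d}{2j}\Bigr)\le\frac1{10}+3\exp\Bigl(-\frac{\eta^2td}{8t_0}\Bigr).
\end{equation}
\end{theorem}

For the Brenier map, the term $1/10$ will be replaced by an exponentially small one in Section~\ref{sec:flow}.

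\subsection{The periodic order parameter}

For $w,y\in\R^d$, define
\begin{equation}\label{eq:h}
\nn{w}:=\frac{j|w|}{\sqrt d},
\qquad
h(y):=\frac1d\sum_{i=1}^d\cos(jy_i-\varphi),
\qquad
h_0(w):=\frac1d\sum_{i=1}^d\cos(jw_i).
\end{equation}
By the Cauchy--Schwarz inequality, $h$ and $h_0$ are $1$-Lipschitz for the norm $\nn\cdot$. The next lemma says that $h$ is close to $a$ at typical points of $\nu$, and describes its decay under translation.

\begin{lemma}[Residues of the target]\label{lem:residues}
We have $\mathcal Z\ge\e^{-\zeta d}$. If $Y\sim\nu$ and $u\in\R^d$, then each of the two events
\[
h(Y+u)>a\,h_0(u)+\eta,
\qquad
h(Y+u)<a\,h_0(u)-\eta
\]
has probability at most $\e^{-3\eta^2d/8}$.
\end{lemma}

\begin{proof}
We take densities on the torus $(\R/2\pi\Z)^d$ with respect to its uniform probability measure. The reduction of $\cN(0,\sigma^2)$ modulo $2\pi$ has density $1+2\sum_{k\ge1}\e^{-\sigma^2k^2/2}\cos ky$, which lies in $[\e^{-\zeta},\e^{\zeta}]$ for large $\sigma$. Since $K\succeq\sigma^2\Id$, the measure $\cN(0,K)$ is a mixture of translates of $\cN(0,\sigma^2\Id)$. Its reduction therefore has a density with values in $[\e^{-\zeta d},\e^{\zeta d}]$. As $\rho$ is a probability density on the torus, we get $\mathcal Z\ge\e^{-\zeta d}$, and the reduction of $\nu$ has density at most $\e^{2\zeta d}\rho$.

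Under the product density $\rho$, the variables $\cos(j(y_i+u_i)-\varphi)$ are independent, take values in $[-1,1]$, and have means $a\cos(ju_i)$ by \eqref{eq:harmonic}. Hoeffding's inequality bounds the probability of each event by $\e^{-\eta^2d/2}$. The claim follows because $2\zeta\le\eta^2/8$ for large $\sigma$.
\end{proof}

\section{Proof of the anisotropic theorem}\label{sec:proof}

We first show that nearly optimal couplings concentrate on the set
\begin{equation}\label{eq:good}
\cG:=\Bigl\{(x,y):\ \nn{\Pi^\perp(y-\sigma x)}\le\eta,\quad h(y)\ge a-\eta,\quad|\Pi^\perp x|\le2\sqrt d\Bigr\}.
\end{equation}
We then show that $y$ cannot follow a random motion of $x$ by small steps inside $\cG$. We repeatedly use Gaussian concentration: if $g\sim\gamma_d$ and $f$ is $L$-Lipschitz, then $\Prob(f(g)>\E f(g)+r)\le\e^{-r^2/(2L^2)}$.

\subsection{A cheap coupling}

For a coupling $\Gamma$ of $\mu$ and $\nu$, and $(X,Y)\sim\Gamma$, let
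\begin{equation}\label{eq:D}
\cD(\Gamma):=\sigma\,\E\ip{G^{-1}(Y-GX)}{Y-GX}
=\E|\Pi^\perp(Y-GX)|^2+\sigma^{-4}\,\E|\Pi(Y-GX)|^2.
\end{equation}
On expanding the first expression, the only term that depends on the coupling is $-2\sigma\E\ip XY$. Hence $\cD(\Gamma)-\sigma\E|X-Y|^2$ is the same for all couplings.

\begin{proposition}[Transport along the subspace]\label{prop:cheap}
There is a coupling of $\mu$ and $\nu$ with $\cD\le(17+4\osc b)\,\sigma^{-2}d$.
\end{proposition}

\begin{proof}
Let $\lambda_1=\cN(0,K-\frac12\sigma^2\Pi)$ and $\lambda_2=\cN(0,\frac12\sigma^2\Pi)$, so that $\lambda_1*\lambda_2=\cN(0,K)$ and $\lambda_2$ is carried by $E$. Let $(U',V')$ have density $\rho(u+v)/\mathcal Z$ with respect to $\lambda_1\otimes\lambda_2$. Then $U'+V'\sim\nu$.

The density of $U'$ with respect to $\lambda_1$ is
\[
\frac1{\mathcal Z}\int\rho(u+v)\,\lambda_2(\mathrm dv)
=\frac1{\mathcal Z}\sum_{k\in\Z^d}r(k)\,\e^{\ii\ip ku}\e^{-\sigma^2|\Pi k|^2/4}
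\le\e^{2\zeta d},
\]
by \eqref{eq:theta} and Lemma~\ref{lem:residues}. The covariance of $\lambda_1$ is at most $\sigma^{10}\Id$, so Talagrand's inequality \cite{Tal} reads $W_2^2(\,\cdot\,,\lambda_1)\le2\sigma^{10}\KL(\,\cdot\,|\,\lambda_1)$. We can therefore construct $U\sim\lambda_1$ on an extension of the probability space with
\[
\E|U'-U|^2\le4\sigma^{10}\zeta d=4\sigma^{-2}d.
\]

The density of $V'$ with respect to $\lambda_2$ is at most $\e^{(\osc b+\zeta)d}$. The variational inequality for relative entropy gives
\[
\frac{\E|V'|^2}{2\sigma^2}
\le(\osc b+\zeta)d+\log\int\e^{|v|^2/(2\sigma^2)}\lambda_2(\mathrm dv)
=(\osc b+\zeta)d+\frac m2\log2
\le(\osc b+2)d.
\]
Take $V\sim\lambda_2$ independent of all previous variables, and set $X=G^{-1}(U+V)$ and $Y=U'+V'$. This is a coupling of $\mu$ and $\nu$. Since $\sigma G^{-1}\preceq\Id$ and $V'-V\in E$,
\[
\cD\le2\,\E|U'-U|^2+2\sigma^{-4}\bigl(\E|V'|^2+\E|V|^2\bigr)
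\le8\sigma^{-2}d+(4\osc b+9)\,\sigma^{-2}d.\qedhere
\]
\end{proof}

\begin{corollary}[Location of nearly optimal couplings]\label{cor:good}
If $\Gamma$ is nearly optimal and $(X,Y)\sim\Gamma$, then
\begin{equation}\label{eq:pinned}
\E\nn{\Pi^\perp(Y-\sigma X)}^2\le\frac{\eta^2}{100},
\qquad
\Gamma(\cG^c)\le\frac1{20}.
\end{equation}
\end{corollary}

\begin{proof}
Proposition~\ref{prop:cheap} gives $\cD(\Gamma)\le(18+4\osc b)\sigma^{-2}d$. Since $\Pi^\perp G=\sigma\Pi^\perp$, the expectation in \eqref{eq:pinned} is at most $j^2(18+4\osc b)\sigma^{-2}$. This proves the first bound for large $\sigma$. Lemma~\ref{lem:residues} with $u=0$ and Gaussian concentration give
\begin{equation}\label{eq:bad}
\Gamma(\cG^c)\le\Prob\bigl(\nn{\Pi^\perp(Y-\sigma X)}>\eta\bigr)+\e^{-3\eta^2d/8}+\e^{-d/2}.
\end{equation}
The first term is at most $1/100$ by Markov's inequality, so the second bound holds for large $d$.
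\end{proof}

\subsection{The overlap gap}

\begin{proposition}[Forbidden distances]\label{prop:gap}
Let $(X,Y)$ be any coupling of $\mu$ and $\nu$, let $0<s\le t_0$, and let $X'=\e^{-s}X+\sqrt{1-\e^{-2s}}\,\xi$, with $\xi\sim\mu$ independent of $(X,Y)$. Outside an event of probability at most $3\e^{-\eta^2d/8}$, the following holds. If $(X,Y)\in\cG$, then every $y'\in\R^d$ with $(X',y')\in\cG$ satisfies
\begin{equation}\label{eq:gap}
\nn{y'-Y}\notin[\tfrac12,1],
\qquad\text{and moreover}\qquad
\nn{y'-Y}>1\quad\text{if }s\ge t_0/2.
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
Z:=\sigma\sqrt{1-\e^{-2s}}\,\Pi^\perp\xi,
\qquad
v:=j^2\sigma^2(1-\e^{-2s})\le10^{-3}.
\]
Then $Z$ is independent of $Y$, and $jZ$ has the law of $\sqrt v\,\Pi^\perp g$ with $g\sim\gamma_d$. By concavity in $s$, we have $v\ge\frac12\cdot10^{-3}$ when $s\ge t_0/2$.

\emph{Step 1: the exceptional event.} Choose an $\eta$-net $N$ of $\{e\in E:\nn e\le1\}$ in the norm $\nn\cdot$ with $|N|\le(3/\eta)^m$. By \eqref{eq:eta}, $|N|\le\e^{\eta^2d/4}$. Consider the conditions
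\begin{align}
\nn Z&\le\tfrac32\sqrt v,\label{eq:ev1}\\
h(Y+Z+e)&\le a\,h_0(Z+e)+\eta&&\text{for all }e\in N,\label{eq:ev2}\\
h_0(Z+e)&\le1-v/8+\eta&&\text{for all }e\in N.\label{eq:ev3}
\end{align}
The first fails with probability at most $\e^{-d/8}$. Conditioning on $Z$ and applying Lemma~\ref{lem:residues}, we see that the second fails with probability at most $|N|\e^{-3\eta^2d/8}\le\e^{-\eta^2d/8}$.

For the third, let $p_i\in[0,1]$ be the diagonal entries of $\Pi^\perp$. Their average is $1-m/d\ge1/2$, and
\[
\E\cos(jZ_i+je_i)=\e^{-vp_i/2}\cos(je_i)\le\e^{-vp_i/2}\le1-vp_i/4.
\]
Thus $\E h_0(Z+e)\le1-v/8$. As a function of $g$, the quantity $h_0(Z+e)$ is $\sqrt{v/d}$-Lipschitz, so \eqref{eq:ev3} fails with probability at most $|N|\e^{-\eta^2d/2}\le\e^{-\eta^2d/4}$. From now on, assume all three conditions.

\emph{Step 2: a nearby solution is close modulo the period.} Let $(X,Y)\in\cG$ and $(X',y')\in\cG$, and suppose that $w:=y'-Y$ satisfies $\nn w\le1$. We have
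\[
\Pi^\perp w-Z=\Pi^\perp(y'-\sigma X')-\Pi^\perp(Y-\sigma X)-\sigma(1-\e^{-s})\Pi^\perp X.
\]
By \eqref{eq:t0} and \eqref{eq:good}, the last term has norm $\nn\cdot$ at most $2\cdot10^{-3}/\sigma$, which is at most $\eta$ for large $\sigma$. Hence $\nn{\Pi^\perp w-Z}\le3\eta$, and \eqref{eq:ev1} gives
\begin{equation}\label{eq:perp-small}
\nn{\Pi^\perp w}\le\tfrac32\sqrt{10^{-3}}+3\eta\le0.05.
\end{equation}
Choose $e\in N$ with $\nn{\Pi w-e}\le\eta$, so that $\nn{w-(Z+e)}\le4\eta$. The Lipschitz bounds for $h,h_0$ and \eqref{eq:ev2} yield
\[
a-\eta\le h(Y+w)\le h(Y+Z+e)+4\eta\le a\,h_0(Z+e)+5\eta\le a\,h_0(w)+9\eta.
\]
It follows that
\begin{equation}\label{eq:torus-close}
\frac2d\sum_{i=1}^d\sin^2\frac{jw_i}2=1-h_0(w)\le\frac{10\eta}a=10^{-5}.
\end{equation}

\emph{Step 3: the gap.} Every real $u$ satisfies $|u|\le\pi|\sin(u/2)|+u^2/\pi$; the first term suffices for $|u|\le\pi$ and the second for $|u|\ge\pi$. Apply this to $u=jw_i$ and average. With \eqref{eq:torus-close} and the Cauchy--Schwarz inequality, we obtain
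\[
\frac{j|w|_1}d\le\pi\sqrt{5\cdot10^{-6}}+\frac{\nn w^2}\pi\le0.01+\frac{\nn w^2}\pi.
\]
In the other direction, \eqref{eq:spread} and \eqref{eq:perp-small} give
\[
\frac{j|w|_1}d\ge\frac12\nn{\Pi w}-\nn{\Pi^\perp w}\ge\frac12\nn w-\frac32\nn{\Pi^\perp w}\ge\frac12\nn w-0.075.
\]
So $q=\nn w$ satisfies $q/2-q^2/\pi\le0.085$. This concave function of $q$ exceeds $0.17$ at $q=1/2$ and at $q=1$, and hence on all of $[1/2,1]$. This proves the first assertion.

\emph{Step 4: disappearance of nearby solutions.} If $s\ge t_0/2$, then \eqref{eq:ev3} gives
\[
1-h_0(w)\ge\frac v8-5\eta\ge\frac{10^{-3}}{16}-5\cdot10^{-6}>10^{-5}.
\]
This contradicts \eqref{eq:torus-close}, so $\nn w\le1$ is impossible in this case.
\end{proof}

\begin{corollary}[No chains with short steps]\label{cor:chain}
Let $s_1,\dots,s_k\in(0,t_0]$ with $s_k\ge t_0/2$, and let $(X_i,Y_i)_{0\le i\le k}$ be random points. Assume that $(X_0,Y_0)$ is a coupling of $\mu$ and $\nu$, and that $X_i=\e^{-s_i}X_0+\sqrt{1-\e^{-2s_i}}\,\xi_i$ for $i\ge1$, where each $\xi_i\sim\mu$ is independent of $(X_0,Y_0)$. Then
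\begin{equation}\label{eq:chain}
\Prob\Bigl((X_i,Y_i)\in\cG\text{ for }0\le i\le k,\quad\nn{Y_i-Y_{i-1}}\le\tfrac12\text{ for }1\le i\le k\Bigr)\le3k\,\e^{-\eta^2d/8}.
\end{equation}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:gap} to $(X_0,Y_0,X_i)$ for each $i$. Suppose that the event in \eqref{eq:chain} occurs and none of the $k$ exceptional events does. If $\nn{Y_{i-1}-Y_0}<1/2$, then $\nn{Y_i-Y_0}\le1$, and the gap forces $\nn{Y_i-Y_0}<1/2$. By induction $\nn{Y_k-Y_0}<1/2$, which contradicts the second assertion in \eqref{eq:gap}.
\end{proof}

\subsection{Positivity along a reversible chain}

Corollary~\ref{cor:chain} says that a long chain contains a jump. To conclude that a single step is likely to be a jump, we use the positivity argument of \cite{HS} in spectral form.

\begin{proposition}[One step]\label{prop:step}
Let $\Gamma$ be any coupling of $\mu$ and $\nu$, and let $0<t\le t_0/4$. Every $t$-noisy pair for $\Gamma$ satisfies
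\[
\Prob\bigl(\nn{Y-Y'}\le\tfrac12\bigr)\le2\,\Gamma(\cG^c)+3\exp\Bigl(-\frac{\eta^2td}{8t_0}\Bigr).
\]
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the event that $(X,Y)$ and $(X',Y')$ both lie in $\cG$ and $\nn{Y-Y'}\le1/2$. It suffices to bound $p:=\Prob(\mathcal A)$ by the exponential term. Define an operator on $L^2(\Gamma)$ by
\[
(\cK f)(X,Y):=\E\bigl[\mathbf 1_{\mathcal A}\,f(X',Y')\bigm|X,Y\bigr].
\]
The pair is exchangeable and $\mathcal A$ is symmetric, so $\cK$ is a self-adjoint contraction. Also $p=\ip{\cK\mathbf 1}{\mathbf 1}$. Let $k$ be the largest even integer with $kt\le t_0$, and note that $kt\ge t_0-2t\ge t_0/2$. Jensen's inequality for the spectral measure of the unit vector $\mathbf 1$ gives
\[
p^k\le\ip{\cK^k\mathbf 1}{\mathbf 1}.
\]

Let $(X_i,Y_i)_{i\ge0}$ be the stationary Markov chain in which consecutive states have the law of the noisy pair. Then $\ip{\cK^k\mathbf 1}{\mathbf 1}$ is the probability in \eqref{eq:chain}. By Definition~\ref{def:pair} and the Markov property, the vectors $(X_i-\e^{-t}X_{i-1})/\sqrt{1-\e^{-2t}}$ are independent, have law $\mu$, and are jointly independent of $(X_0,Y_0)$. Corollary~\ref{cor:chain} therefore applies with $s_i=it$, and
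\[
p\le(3k)^{1/k}\e^{-\eta^2d/(8k)}\le3\exp\Bigl(-\frac{\eta^2td}{8t_0}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Proposition~\ref{prop:step} with the bound $\Gamma(\cG^c)\le1/20$ from Corollary~\ref{cor:good}.
\end{proof}

\section{Heat-flow estimates and the Brenier map}\label{sec:flow}

\subsection{Two-sided bounds for the heat flow}

For independent $Y\sim\nu$ and $g\sim\gamma_d$, let $f_t$ be the density of $\e^{-t}Y+\sqrt{1-\e^{-2t}}\,g$ with respect to $\gamma_d$. The flow of the vector field $-\nabla\log f_t$ carries $\nu$ to $f_t\gamma_d$. The heat-flow map $S$ is the limit of the inverse flow maps as $t\to\infty$, and it pushes $\gamma_d$ forward to $\nu$. We use the following standard consequence of Gr\"onwall's inequality; see \cite{KM,MS} and \cite[Sections 2 and 6]{FMS}. If $\ell(t)\Id\preceq D^2\log f_t\preceq u(t)\Id$ with $\ell,u$ bounded and integrable on $(0,\infty)$, then
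\begin{equation}\label{eq:gronwall}
\e^{\int_0^\infty\ell}\,|x-x'|\le|S(x)-S(x')|\le\e^{\int_0^\infty u}\,|x-x'|.
\end{equation}
The upper Hessian bound is the multiscale Bakry--\'Emery criterion of \cite{Sh} for the reference measure $\gamma_d$. Set
\[
M_0:=\e^{\osc b}\sum_{k\in\Z}k^2|r_k|,
\qquad
M:=M_0+M_0^2.
\]

\begin{proposition}[The heat-flow map is bi-Lipschitz]\label{prop:flow}
For the measure $\nu$ in \eqref{eq:marginals},
\[
\e^{-9M}\sigma\,|x-x'|\le|S(x)-S(x')|\le\e^{9M}\tau\,|x-x'|\qquad(x,x'\in\R^d).
\]
\end{proposition}

For $b=\varepsilon\cos$ we have $M=O(\varepsilon)$, so these constants can be made arbitrarily close, in ratio, to those of the unperturbed Gaussian.

\begin{proof}
Put $s=\e^{-2t}/(1-\e^{-2t})$, so that $|\mathrm ds/\mathrm dt|=2s(1+s)$. Differentiating under the integral sign gives
\begin{equation}\label{eq:hess-flow}
D^2\log f_t(x)=s(1+s)\Bigl(\Cov(\nu_{s,\theta})-\frac{\Id}{1+s}\Bigr),
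\qquad
\nu_{s,\theta}(\mathrm dy)\propto\e^{\ip\theta y-s|y|^2/2}\,\nu(\mathrm dy),
\end{equation}
where $\theta=(1+s)\e^{-t}x$. The eigenvalues of $K_s:=(K^{-1}+s\Id)^{-1}$ are
\[
g_-:=(\sigma^{-2}+s)^{-1}\le g_+:=(\tau^{-2}+s)^{-1}.
\]
Let $\Psi:=\log(\rho*\cN(0,K_s))$. Completing the square shows that the logarithm of the normalising constant of $\nu_{s,\theta}$ is $\frac12\ip{K_s\theta}\theta+\Psi(K_s\theta)$, up to a term independent of $\theta$. Thus
\begin{equation}\label{eq:cov}
\Cov(\nu_{s,\theta})=K_s+K_s\,D^2\Psi(K_s\theta)\,K_s.
\end{equation}

To bound $D^2\Psi$, we first convolve with the isotropic part of $K_s$. The function $\rho_1*\cN(0,g_-)$ is at least $\e^{-\osc b}$, and its first two derivatives are bounded by $\e^{-g_-/2}\sum_kk^2|r_k|$. Hence $F:=\log(\rho*\cN(0,g_-\Id))$, which is a sum of functions of single coordinates, satisfies
\[
\opnorm{D^2F}\le\lambda:=M\e^{-g_-/2}.
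\]
We claim that $\lambda(g_+-g_-)\le1/2$ for all $s>0$ when $\sigma$ is large. If $s\le\sigma^{-2}$, then $g_-\ge\sigma^2/2$ and $g_+\le\sigma^{10}$, so the product is at most $M\sigma^{10}\e^{-\sigma^2/4}$. If $s\ge\sigma^{-2}$, then $g_+\le2g_-$ and $g_+-g_-\le\sigma^{-2}g_-g_+$, so the product is at most $2M\sigma^{-2}g_-^2\e^{-g_-/2}\le5M\sigma^{-2}$. This proves the claim.

With $R=(K_s-g_-\Id)^{1/2}$, we have $\Psi(y)=\log\int\e^{F(y+Rz)}\gamma_d(\mathrm dz)$. Therefore
\[
D^2\Psi(y)=\E_*\bigl[D^2F(y+Rz)\bigr]+\Cov_*\bigl(\nabla F(y+Rz)\bigr),
\]
where $*$ refers to the probability measure proportional to $\e^{F(y+Rz)}\gamma_d(\mathrm dz)$. By the claim, the potential of this measure has Hessian at least $\frac12\Id$, so it satisfies the Poincar\'e inequality with constant $2$. The covariance term thus lies between $0$ and $2(g_+-g_-)\lambda^2\Id\preceq\lambda\Id$. We conclude that $\opnorm{D^2\Psi}\le2\lambda$, and \eqref{eq:cov} gives
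\begin{equation}\label{eq:cov-bounds}
(g_--2\lambda g_+^2)\Id\preceq\Cov(\nu_{s,\theta})\preceq(g_++2\lambda g_+^2)\Id.
\end{equation}

Splitting again at $s=\sigma^{-2}$ and using $\mathrm dg_-=-g_-^2\dd s$, we find for large $\sigma$
\[
\int_0^\infty2\lambda g_+^2\dd s\le2M\sigma^{18}\e^{-\sigma^2/4}+8M\int_0^\infty\e^{-g/2}\dd g\le18M.
\]
Moreover,
\[
\frac12\int_0^\infty\Bigl(g_--\frac1{1+s}\Bigr)\dd s=\log\sigma,
\qquad
\frac12\int_0^\infty\Bigl(g_+-\frac1{1+s}\Bigr)\dd s=\log\tau.
\]
The functions $\ell,u$ obtained by inserting \eqref{eq:cov-bounds} in \eqref{eq:hess-flow} are bounded and integrable, with $\int\ell\ge\log\sigma-9M$ and $\int u\le\log\tau+9M$. Now apply \eqref{eq:gronwall}.
\end{proof}

\subsection{Exponential estimates for the Brenier map}

Let $T$ be the Brenier map from $\mu$ to $\nu$. Both densities are smooth and positive on $\R^d$, so $T$ is a smooth diffeomorphism \cite[Corollary 1]{CF}. Caffarelli's theorem \cite{Caf00}, in the form given in \cite{CP}, states that the Brenier map from $\e^{-V}$ to $\e^{-W}$ is $\sqrt{\Lambda/\kappa}$-Lipschitz when $D^2V\preceq\Lambda\Id$ and $D^2W\succeq\kappa\Id$. Since $K\succeq\Id\succeq\Sigma$, it applies to the transport from $\nu$ to $\mu$ and gives
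\begin{equation}\label{eq:inverse}
\Lip(T^{-1})\le\bigl(1+\max|b''|\bigr)^{1/2}.
\end{equation}

\begin{lemma}[The graph lies in $\cG$]\label{lem:graph}
If $X\sim\mu$, then $\Prob\bigl((X,T(X))\notin\cG\bigr)\le3\e^{-cd}$.
\end{lemma}

\begin{proof}
By \eqref{eq:inverse}, the function $\phi(y)=|\Pi^\perp(y-\sigma T^{-1}(y))|$ is $C$-Lipschitz. By \eqref{eq:pinned}, its mean under $\nu$ is at most $\eta\sqrt d/(10j)$. Proposition~\ref{prop:flow} allows us to apply Gaussian concentration to $\phi\circ S$, which gives $\nu(\phi>\eta\sqrt d/j)\le\e^{-cd}$. Insert this in \eqref{eq:bad}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:gaussian} and~\ref{thm:product}]
Fix $\sigma=\sigma_0(b)$ and an admissible $E$. Take $\tau=\sigma^5$ for Theorem~\ref{thm:gaussian} and $\tau=\sigma$ for Theorem~\ref{thm:product}. Assertion (i) is Proposition~\ref{prop:flow}. Proposition~\ref{prop:step}, applied to the optimal coupling, and Lemma~\ref{lem:graph} give
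\begin{equation}\label{eq:chaos-precise}
\Prob\Bigl(|T(X)-T(X_t)|\le\frac{\sqrt d}{2j}\Bigr)\le9\e^{-ctd}\qquad(0<t\le t_0/4),
\end{equation}
which is \eqref{eq:chaos}.

To prove \eqref{eq:sobolev}, let $X,\xi$ be independent with law $\mu$ and put $X(\theta)=X\cos\theta+\xi\sin\theta$. Define $\theta_0\in(0,1)$ by $\cos\theta_0=\e^{-t_0}$, and divide $[0,\theta_0]$ into $k=\lceil\e^{c'd}\rceil$ equal intervals. Corollary~\ref{cor:chain} applies to the points $(X(\theta_i),T(X(\theta_i)))$ at the nodes $\theta_i$, with $\e^{-s_i}=\cos\theta_i$. Combine it with Lemma~\ref{lem:graph} at each node. The probability that all $k$ increments of $T$ have length at most $\sqrt d/(2j)$ is then at most
\[
3k\,\e^{-\eta^2d/8}+3(k+1)\e^{-cd}\le\frac12,
\]
provided that $c'$ is small and $d$ is large. On the complementary event, H\"older's inequality on an interval with a long increment gives
\[
\int_0^{\theta_0}\bigl|DT(X(\theta))\,\dot X(\theta)\bigr|^p\dd\theta\ge\Bigl(\frac{\sqrt d}{2j}\Bigr)^pk^{p-1}.
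\]
For each $\theta$, the vectors $X(\theta)$ and $\dot X(\theta)$ are independent with law $\mu$, and $\E|\dot X(\theta)|^p\le d^{p/2}$ for $p\le2$. Taking expectations, we obtain $\E\opnorm{DT(X)}^p\ge k^{p-1}/(8j^2)$.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
Let $\mu=\gamma_d$. Proposition~\ref{prop:cheap} implies $\int|y|^2\dd\nu\le Cd$. Since $DT\succeq0$, Gaussian integration by parts gives
\[
\E\opnorm{DT(X)}\le\E\tr DT(X)=\E\ip X{T(X)}\le Cd,
\]
so there is no exponential growth at $p=1$. Integrating along the path $X(\theta)$ gives $\E|T(X)-T(X_t)|\le C\sqrt t\,d$ for $t\le1$. A jump of size $c\sqrt d$ therefore has probability $O(\sqrt{td})$. This argument applies to every Brenier map from $\gamma_d$ to a target with second moment $O(d)$, so none of them is sensitive to noise $t=o(1/d)$. Finally, \eqref{eq:sobolev} and the upper bound of \cite{Gw} show that $\log\Lip(T)$ has exact order $d$.
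\end{remark}

\section{Approximation, stability, and entropic regularisation}\label{sec:cor}

In this section $\mu=\gamma_d$. By Theorem~\ref{thm:main}, there is a constant $C_0$ such that every $t$-noisy pair for a nearly optimal coupling satisfies
\begin{equation}\label{eq:jump}
\Prob\Bigl(|Y-Y'|>\frac{\sqrt d}{2j}\Bigr)\ge\frac34,
\qquad\text{and hence}\qquad
\E|Y-Y'|^2\ge\frac d{8j^2},
\end{equation}
whenever $C_0/d\le t\le t_0/4$. We take $d$ large enough that this range is nonempty.

\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
(a) Let $t=L^{-2}\min\{t_0/4,\,1/(32j^2)\}$. With probability at least $1-\e^{-d/2}$, we have $L|X-X_t|\le2L\sqrt{2td}\le\sqrt d/(2j)$. The Hermite expansion of $\mathbf 1_A$ shows that $\Prob(X\in A,\ X_t\in A)\ge\gamma_d(A)^2$. By \eqref{eq:chaos-precise}, it follows that $\gamma_d(A)^2\le\e^{-d/2}+9\e^{-ctd}$.

(b) If $c\le\sigma^{-3}$, the coupling induced by $F$ is nearly optimal. Take $t=C_0/d$, and suppose that $\E|F(X)-\widetilde F(X)|^2\le d/(128j^2)$. The triangle inequality in $L^2$ and \eqref{eq:jump} give
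\[
\E|\widetilde F(X)-\widetilde F(X_t)|^2\ge\frac d{32j^2}.
\]
If $\widetilde F$ is $L$-Lipschitz, the left side is at most $2L^2td=2C_0L^2$. If $\widetilde F$ is a polynomial of degree $D$, its Hermite expansion bounds the left side by $2tD\,\E|\widetilde F(X)|^2$. This is at most $CD$, because $\E|\widetilde F(X)|^2\le2\int|y|^2\dd\nu+2d\le Cd$. So $L/\sqrt d$ in the first case, and $D/d$ in the second, is bounded below by a positive constant. The statement about Lipschitz transport maps follows by taking $\widetilde F=F$.

(c) Take $t=C_0/d$, and write $X=U-V$ and $X_t=U+V$. The vectors $U\sim\cN(0,\frac12(1+\e^{-t})\Id)$ and $V\sim\cN(0,\frac12(1-\e^{-t})\Id)$ are independent. Markov's inequality gives $|V|^2\le2C_0$ with probability at least $3/4$. By \eqref{eq:jump}, there is therefore a fixed vector $v$ with $|v|^2\le2C_0$ and
\[
\Prob\bigl(|T(U+v)-T(U-v)|>\sqrt d/(2j)\bigr)\ge\tfrac12.
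\]
The density of $U$ with respect to $\gamma_d$ is at most $\e^{td/4}=\e^{C_0/4}$, so $\E|T(X+v)-T(X-v)|^2\ge cd$. Replacing $v$ by $-v$ if necessary, we get $\E|T(X+v)-T(X)|^2\ge cd/4$. The map $T'=T(\,\cdot+v)$ is the gradient of a convex function, and it pushes $\gamma_d$ forward to $\e^{-B}\nu$, where
\[
B(y)=\tfrac12|v|^2-\ip v{T^{-1}(y)}.
\]
It is thus the Brenier map to this measure, and $\Lip(B)\le C$ by \eqref{eq:inverse}.

(d) For $s>0$, use the law of $(X_s,T(X))$ as a competitor. Its quadratic cost is
\[
W_2^2(\gamma_d,\nu)+2(1-\e^{-s})\,\E\ip X{T(X)}\le W_2^2(\gamma_d,\nu)+Csd.
\]
Its relative entropy with respect to $\gamma_d\otimes\nu$ is at most the mutual information of $X_s$ and $X$, which equals $-\frac d2\log(1-\e^{-2s})$. Choose first $s$ and then $\varepsilon$ small, independently of $d$. Since relative entropy is nonnegative, the minimiser $\Gamma$ is then nearly optimal.

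Select measurably an optimal coupling of $\Gamma_x$ and $\Gamma_{x'}$ for each $(x,x')$ \cite[Corollary 5.22]{Vi}. Averaging it with the transpose of the coupling selected for $(x',x)$ keeps it optimal and makes the selection symmetric. Given $(X,X_t)$, draw $(Y,Y')$ from this coupling. The conditional law of $Y$ is $\Gamma_X$, which does not depend on $X_t$, so we obtain a $t$-noisy pair for $\Gamma$. By \eqref{eq:jump},
\[
\E\,W_2^2(\Gamma_X,\Gamma_{X_t})=\E|Y-Y'|^2\ge\frac d{8j^2}.\qedhere
\]
\end{proof}

\appendix

\section{The theta series of a random subspace}\label{app:theta}

\begin{proposition}[Smoothing along a random subspace]\label{prop:theta}
Let $\sigma\ge\sigma_0(b)$ and $d\ge2/\alpha$, and let $E$ be a uniformly random subspace of dimension $m=\lfloor\alpha d\rfloor$. Then
\[
\Prob\bigl(\Theta(E)>\e^{\zeta d}\bigr)\le(d+1)\,\e^{-\zeta d/2}.
\]
\end{proposition}

\begin{proof}
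Let $g\sim\gamma_d$ and $\beta=(g_1^2+\dots+g_m^2)/|g|^2$. For fixed $k$, the variable $|\Pi k|^2$ has the law of $|k|^2\beta$. Since $\beta$ is independent of $|g|$, Jensen's inequality in $|g|^2$ gives, for $\lambda\ge0$,
\[
\E\,\e^{-\lambda\beta}\le\E\,\e^{-\lambda\beta|g|^2/d}=(1+2\lambda/d)^{-m/2}.
\]
Put $A=\max\{1,\sum_{k\ne0}|r_k|\}$. A vector $k\in\Z^d$ with exactly $n$ nonzero entries has $|k|^2\ge n$, and the weights $|r(k)|$ of all such vectors add up to at most $\binom dnA^n$. As $m\ge\alpha d/2$, we obtain
\begin{equation}\label{eq:theta-sum}
\E\,\Theta(E)\le\sum_{n=0}^d\binom dnA^n\Bigl(1+\frac{\sigma^2n}{2d}\Bigr)^{-\alpha d/4}.
\end{equation}

For $n\le2d/\sigma^2$, use $\log(1+x)\ge x/2$ on $[0,1]$. For large $\sigma$, these terms contribute at most
\[
\sum_{n=0}^d\binom dnA^n\e^{-\alpha\sigma^2n/16}\le\exp\bigl(A\e^{-\alpha\sigma^2/16}d\bigr)\le\e^{\zeta d/2}.
\]

For $x:=n/d>2/\sigma^2$, the $n$th term of \eqref{eq:theta-sum} is at most $\e^{d\,J(x)}$, where
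\[
J(x)=x\log\frac{\e A}x-\frac\alpha4\log\Bigl(1+\frac{\sigma^2x}2\Bigr).
\]
The function $x\log(\e A/x)$ increases on $(0,1]$ and tends to zero at the origin. Choose $x_0\in(0,1)$, depending only on $b$, at which its value is at most $\frac\alpha4\log2$. Then $J\le0$ on $(2/\sigma^2,x_0]$. On $[x_0,1]$, we have $J\le\log(\e A)-\frac\alpha4\log(1+\sigma^2x_0/2)$, which is negative for large $\sigma$. Each of these terms is therefore at most one.

Altogether $\E\,\Theta(E)\le\e^{\zeta d/2}+d$, and Markov's inequality completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BB} R.~Bauerschmidt and T.~Bodineau. Log-Sobolev inequality for the continuum sine-Gordon model. \emph{Comm. Pure Appl. Math.} 74 (2021).

\bibitem{BKS} I.~Benjamini, G.~Kalai, and O.~Schramm. Noise sensitivity of Boolean functions and applications to percolation. \emph{Publ. Math. IH\'ES} 90 (1999).

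\bibitem{Caf92} L.~A.~Caffarelli. The regularity of mappings with a convex potential. \emph{J. Amer. Math. Soc.} 5 (1992).

\bibitem{Caf00} L.~A.~Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.} 214 (2000); erratum, 225 (2002).

\bibitem{CGS} G.~Carlier, A.~Galichon, and F.~Santambrogio. From Knothe's transport to Brenier's map and a continuation method for optimal transport. \emph{SIAM J. Math. Anal.} 41 (2010).

\bibitem{CGPR} W.-K.~Chen, D.~Gamarnik, D.~Panchenko, and M.~Rahman. Suboptimality of local algorithms for a class of max-cut problems. \emph{Ann. Probab.} 47 (2019).

\bibitem{CEP} S.~Chewi, K.~Eichinger, and A.-A.~Pooladian. Near-Lipschitz stability of the Kim--Milman flow map. arXiv:2606.23383.

\bibitem{CP} S.~Chewi and A.-A.~Pooladian. An entropic generalization of Caffarelli's contraction theorem via covariance inequalities. \emph{C. R. Math. Acad. Sci. Paris} 361 (2023).

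\bibitem{CF} D.~Cordero-Erausquin and A.~Figalli. Regularity of monotone transport maps between unbounded domains. \emph{Discrete Contin. Dyn. Syst.} 39 (2019).

\bibitem{AMS} A.~El Alaoui, A.~Montanari, and M.~Sellke. Sampling from the Sherrington--Kirkpatrick Gibbs measure via algorithmic stochastic localization. \emph{FOCS} 2022.

\bibitem{FMS} M.~Fathi, D.~Mikulincer, and Y.~Shenfeld. Transportation onto log-Lipschitz perturbations. \emph{Calc. Var. Partial Differential Equations} 63 (2024). arXiv:2305.03786.

\bibitem{FLM} T.~Figiel, J.~Lindenstrauss, and V.~D.~Milman. The dimension of almost spherical sections of convex bodies. \emph{Acta Math.} 139 (1977).

\bibitem{GKPX} D.~Gamarnik, E.~C.~K{\i}z{\i}lda\u{g}, W.~Perkins, and C.~Xu. Algorithms and barriers in the symmetric binary perceptron model. \emph{FOCS} 2022.

\bibitem{GaSu} D.~Gamarnik and M.~Sudan. Limits of local algorithms over sparse random graphs. \emph{Ann. Probab.} 45 (2017).

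\bibitem{GS} N.~Gozlan and M.~Sylvestre. Global regularity estimates for optimal transport via entropic regularisation. arXiv:2501.11382.

\bibitem{Gw} M.~Gw\'o\'zd\'z. Caffarelli estimates under Lipschitz perturbations. arXiv:2609.04052.

\bibitem{GwCompact} M.~Gw\'o\'zd\'z. Dimension-free Lipschitz bounds for Brenier maps to compact log-concave targets. arXiv:2608.15906.

\bibitem{HS} B.~Huang and M.~Sellke. Strong low degree hardness for stable local optima in spin glasses. arXiv:2501.06427.

\bibitem{KM} Y.-H.~Kim and E.~Milman. A generalization of Caffarelli's contraction theorem via (reverse) heat flow. \emph{Math. Ann.} 354 (2012).

\bibitem{LS} H.~Lavenant and F.~Santambrogio. The flow map of the Fokker--Planck equation does not provide optimal transport. \emph{Appl. Math. Lett.} 133 (2022).

\bibitem{MR} D.~Micciancio and O.~Regev. Worst-case to average-case reductions based on Gaussian measures. \emph{SIAM J. Comput.} 37 (2007).

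\bibitem{MS} D.~Mikulincer and Y.~Shenfeld. On the Lipschitz properties of transportation along heat flows. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2327, Springer, 2023.

\bibitem{Ne} J.~Neeman. Lipschitz changes of variables via heat flow. arXiv:2201.03403.

\bibitem{Sh} Y.~Shenfeld. Exact renormalization groups and transportation of measures. arXiv:2205.01642.

\bibitem{Tal} M.~Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6 (1996).

\bibitem{Ta} A.~Tanana. Comparison of transport map generated by heat flow interpolation and the optimal transport Brenier map. \emph{Commun. Contemp. Math.} 23 (2021).

\bibitem{Vi} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{WW} S.~Wang and X.~Wang. One-third H\"older stability of optimal transport maps from log-concave sources. arXiv:2611.05534.

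\end{thebibliography}

\end{document}
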